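\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Sharp bounds for multiplicities]
{Sharp bounds for multiplicities\\
on homogeneous spaces of given complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\ge0}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\X}{\Lambda}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

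\begin{document}

\begin{abstract}
Let $G/H$ be a homogeneous space of complexity $c$ under a connected
reductive group. We prove that a highest weight $\lambda$ occurs in the
sections of a homogeneous line bundle on $G/H$ at most $(1+m)^c$ times,
where $m$ is the largest coordinate of $\lambda$ with respect to the
fundamental weights. This bound is optimal, holds in every characteristic,
and extends to vector bundles. For fixed $G$, $c$ and $\lambda$, we show
that the largest possible multiplicity is attained when $H$ is a connected
unipotent normal subgroup of a Borel subgroup. We also answer a question
of Timashev on the sharpness of his bound by Demazure modules.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work over an algebraically closed field $\kk$ of arbitrary
characteristic. Fix a connected reductive group $G$ with a Borel subgroup
$B$, simple roots $\Pi$, and dominant weights $\X_+$. For a closed subgroup
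$H\subseteq G$ and a parabolic subgroup $P\supseteq B$, write $c_P(G/H)$
for the least codimension of a $P$-orbit in $G/H$, or, equivalently, of an
$H$-orbit in $G/P$. The number $c(G/H)=c_B(G/H)$ is the \emph{complexity}
of $G/H$.

The \emph{multiplicity} $\mult_\lambda M$ of $\lambda\in\X_+$ in a rational
$G$-module $M$ is the dimension of the space of $B$-eigenvectors of weight
$\lambda$ in $M$. In characteristic~0 it counts the simple summands of
highest weight $\lambda$. In that case Timashev \cite[Thm.~1]{Tim} proved
that $c=c(G/H)$ is the least exponent for which
\[
\mult_\lambda H^0(G/H,\Ll)=O(|\lambda|^c)
\]
for all $G$-line bundles $\Ll$, and that the implied constant can be chosen
to depend on $G$ and $c$ alone.

The purpose of this note is to find the optimal form of this estimate. Put
\[
\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle,\qquad
\|\lambda\|=\max_{\alpha\in\Pi}\lambda_\alpha .
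\]
For $j\ge1$ let $P_j=P_j(\lambda)\supseteq B$ be the parabolic subgroup
whose Levi factor has the simple roots
$\{\alpha\in\Pi\mid\lambda_\alpha<j\}$. Thus
$P_1\subseteq P_2\subseteq\cdots$, and $P_j=G$ for $j>\|\lambda\|$.

\begin{theorem}\label{bound}
Let $H\subseteq G$ be a closed subgroup, $\Ee$ a $G$-vector bundle on
$G/H$, and $\lambda\in\X_+$. Then
\begin{equation}\label{main}
\mult_\lambda H^0(G/H,\Ee)\le\rk\Ee\cdot(1+\|\lambda\|)^{c(G/H)}.
\end{equation}
More precisely, with $c_j=c_{P_j}(G/H)\le c(G/H)$,
\begin{equation}\label{fine}
\mult_\lambda H^0(G/H,\Ee)\le
\rk\Ee\cdot\prod_{j=1}^{\|\lambda\|}\Bigl(1+\frac1j\Bigr)^{c_j}.
\end{equation}
\end{theorem}

So the constant does not depend on $G$ either. Equality occurs in
\eqref{main} for all values of $\rk\Ee$, $\|\lambda\|$ and $c(G/H)$
(Example~\ref{Levi}). For each individual $H$, the product in \eqref{fine}
has the right order of growth, in the sense of Remark~\ref{lower}.

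One may ask for more, namely for the exact maximum when $G$, $c$ and
$\lambda$ are all prescribed. Let $B^-$ be a Borel subgroup opposite to $B$
and $U^-$ its unipotent radical. Denote by $\Nn_c$ the finite set of
connected subgroups of codimension $c$ in $U^-$ which are normal in $B^-$.
In characteristic~0 they correspond to the $c$-element order ideals in the
poset of positive roots.

\begin{theorem}\label{extremal}
We have $c(G/N)=c$ for all $N\in\Nn_c$. For every $H\subseteq G$ with
$c(G/H)=c$ there exists $N\in\Nn_c$ such that
\[
\mult_\lambda H^0(G/H,\Ee)\le\rk\Ee\cdot\mult_\lambda\kk[G/N]
\]
for all $\lambda\in\X_+$ and all $G$-vector bundles $\Ee$. In particular,
for every $\lambda$,
\[
\max_{H,\,\Ll:\ c(G/H)=c}\mult_\lambda H^0(G/H,\Ll)
=\max_{N\in\Nn_c}\mult_\lambda\kk[G/N].
\]
\end{theorem}

For line bundles and $c=0$, inequality \eqref{main} is the multiplicity one
theorem of Vinberg and Kimelfeld \cite{VK}. A polynomial bound of degree
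$c$ for quasiaffine spaces is due to Akhiezer and Panyushev \cite{AP}. The
uniform estimate of \cite{Tim} comes from a bound by the dimension of a
Demazure module $V_w(\lambda)$, where $w$ has length $c$. The asymptotics of
multiplicities along rays is described by volumes of convex bodies
\cite{Ok}, \cite{KK}, and the spherical case has been extended to
infinite-dimensional representations \cite{KO}. To our knowledge, neither
the optimal constant nor the extremal subgroups were known for
general~$c$.

In Section~\ref{linear} we give a short proof of \eqref{main} for line
bundles. It applies to every linear system on $G/B$, and it goes through
positive characteristic even if $\kk=\mathbb{C}$. The input is the property
of the Steinberg module which Andersen \cite{An} and Haboush \cite{Ha} used
to prove Kempf's vanishing theorem. Theorem~\ref{extremal} is proved in
Section~\ref{degen} by a degeneration in the spirit of generic initial
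ideals \cite{Ga} and of horospherical contraction \cite{Po}. In
Section~\ref{estimate} we combine the two arguments with Okounkov bodies to
obtain Theorem~\ref{bound} in full.

The last two sections assume characteristic~0. In Section~\ref{typeA} we
compute the multiplicities in $\kk[G/N]$ for $G=\SL_n$; we have no such
formula for a general group. In Section~\ref{question} we answer the
Question in \cite[\S2]{Tim}: the bound by $\dim V_w(\lambda)$ is attained at
general weights for some $H$ if and only if $w$ is the longest element in
the Weyl group of a standard Levi subgroup.

\subsection*{Notation}
\begin{itemize}
\item Subgroups, including stabilizers and preimages, are closed and
reduced. Passing to a finite cover changes neither complexities nor
multiplicities, so we may take $G$ to be the product of a torus and a
simply connected semisimple group. The fundamental weights are
$\omega_\alpha$, and $\rho=\sum_{\alpha\in\Pi}\omega_\alpha$.
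\item We put $T=B\cap B^-$; $W$ is the Weyl group and $U_\alpha$ are the
root subgroups. Parabolic subgroups $P$ contain $B$ and their Levi factors
contain $T$. By $U_P^-\subseteq U^-$ we mean the unipotent radical of the
subgroup opposite to $P$.
\item We put $\Nn=\bigcup_c\Nn_c$. Each $N\in\Nn$ is normalized by $T$, so
it is the product, in any order, of the root subgroups it contains
\cite[14.4]{Bo}. We set $d_P(N)=\dim U_P^--\dim(N\cap U_P^-)$.
\item For $\lambda\in\X_+$,
\[
R_\lambda=\{f\in\kk[G]\mid f(gb)=\lambda(b)f(g),\ \forall g\in G,\ b\in B\}
\]
is the space of sections of a line bundle $\Ll_\lambda$ on $G/B$, with $G$
acting by left translations. Its dual is the Weyl module $V(\lambda)$,
which is simple in characteristic~0. A highest vector of $V(\lambda)$ is
denoted by $v_\lambda$.
\end{itemize}

\section{Upper bound for linear systems}\label{linear}

A $G$-vector bundle on $G/H$ has the form $\Ee=G\times^HE$ for a
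finite-dimensional $H$-module $E$. Its sections are the maps $F:G\to E$
with $F(gh)=h^{-1}F(g)$, and the substitution $g\mapsto g^{-1}$ gives
\begin{equation}\label{recip}
\mult_\lambda H^0(G/H,\Ee)=\dim(R_\lambda\otimes E)^H .
\end{equation}

The following lemma is a form of the Andersen--Haboush theorem. We recall
the proof.

\begin{lemma}[{cf.~\cite{An}, \cite{Ha}}]\label{Steinberg}
Suppose that $\kk$ has characteristic $p>0$, and let $q=p^r$. Let
$\lambda,\mu\in\X_+$ with $\|\mu\|<q$, and let $M\subseteq R_\lambda$ and
$M'\subseteq R_\mu$ be subspaces. Then the products $f'f^q$, where
$f'\in M'$ and $f\in M$, span a subspace of dimension
$\dim M'\cdot\dim M$ in $R_{\mu+q\lambda}$.
\end{lemma}
\begin{proof}
The weight $(q-1)\rho-\mu$ is dominant. Multiplying by a nonzero element of
$R_{(q-1)\rho-\mu}$, we reduce to the case where $\mu=(q-1)\rho$ and
$M'=R_\mu$. This is the Steinberg module, which is simple over the
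Frobenius kernel $G_r$ \cite[II.3.15, II.3.18]{Ja}. The $q$-th powers of the
elements of $M$ form a vector space $M^{[q]}$ of dimension $\dim M$, on
which $G_r$ acts trivially. Hence the kernel of the multiplication map
$M'\otimes M^{[q]}\to\kk[G]$, being a $G_r$-submodule, equals $M'\otimes K$
for some $K\subseteq M^{[q]}$. As $\kk[G]$ is a domain, $K=0$.
\end{proof}

\begin{Proposition}
Let $M\subseteq R_\lambda$ be any nonzero subspace, and let $d$ be the
dimension of the image of the rational map $G/B\dashrightarrow\PP(M^*)$.
Then $\dim M\le(1+\|\lambda\|)^d$.
\end{Proposition}
\begin{proof}
We may assume $m=\|\lambda\|>0$. Let $M^k\subseteq R_{k\lambda}$ be the span
of all products of $k$ elements of $M$. Then $h(k)=\dim M^k$ is the Hilbert
function of the closure of the image, so $h(k)\sim ak^d$ with $a>0$.

In characteristic $p$, take $q=p^r$ and $k=\lfloor(q-1)/m\rfloor$.
Lemma~\ref{Steinberg} applies to $M'=M^k$ and yields
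\[
h(k)\cdot\dim M\le h(k+q).
\]
As $r\to\infty$ we have $(k+q)/k\to1+m$, whence
$h(k+q)/h(k)\to(1+m)^d$.

Now let the characteristic be 0. The algebra $\bigoplus_kR_{k\lambda}$ has a
$\ZZ$-form with free graded components, which specializes to the analogous
algebra in each characteristic \cite[II.8]{Ja}. Choose a basis of $M$ in
reduced echelon form relative to an integral basis of $R_\lambda$. Its
coefficients generate a finitely generated ring, and this ring admits a
homomorphism to $\overline{\mathbb F}_p$ for some $p$. The specialized basis
spans a space $\overline M$ with $\dim\overline M=\dim M$. Ranks of matrices
do not increase under specialization, so $\dim\overline M^k\le h(k)$ for
all $k$. Thus the image for $\overline M$ has dimension at most $d$, and the
first case applies.
\end{proof}

If $\dim E=1$, then $(R_\lambda\otimes E)^H$ is an $H$-eigenspace in
$R_\lambda$. The associated rational map is constant on $H$-orbits, so
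$d\le c(G/H)$. This already proves \eqref{main} for line bundles.

\begin{Corollary}
Let $\kk$ have characteristic $0$. Let $K\subseteq G$ be a connected
reductive subgroup, $B_K$ its Borel subgroup, and $U_K$ the unipotent
radical of $B_K$. Then each simple $K$-module occurs in $V(\lambda)$ at most
$(1+\|\lambda\|)^{c(G/B_K)}$ times, and the length of $V(\lambda)$ as a
$K$-module is at most $(1+\|\lambda\|)^{c(G/U_K)}$.
\end{Corollary}
\begin{proof}
These numbers are the dimensions of a $B_K$-eigenspace and of the space of
$U_K$-invariants in $R_\lambda=V(\lambda)^*$.
\end{proof}

\section{Extremal subgroups}\label{degen}

Let $V$ be a finite-dimensional $G$-module and $E$ a finite-dimensional
vector space. We let $G$ act on $V\otimes E$, and on its Grassmannians,
through the first factor. For a subspace $M\subseteq V\otimes E$ and a
subgroup $K\subseteq G$, let $\Fix_K(M)$ consist of the elements of $K$
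fixing $M$ pointwise. The function $M\mapsto\dim\Fix_K(M)$ is upper
semicontinuous on each Grassmannian, since it is the fiber dimension of the
incidence variety along its unit section.

We show first that $T$ can degenerate a space of $H$-invariants into a space
fixed by a large subgroup of $U^-$. For the sake of induction, $G$ may be
any connected reductive group in the next lemma, and $H$ need not be a
subgroup.

\begin{lemma}\label{limit}
Let $\pi:H\to G$ be a homomorphism of linear algebraic groups, $E$ an
$H$-module, and $M\subseteq V\otimes E$ a subspace fixed pointwise by all
$\pi(h)\otimes h$. Let $\Pp$ be a chain of parabolic subgroups. Then there
exists $M_0\in\overline{TM}$ such that
\[
\dim\Fix_{U_P^-}(M_0)\ge\dim\pi(H)P/P,\qquad\forall P\in\Pp.
\]
\end{lemma}
\begin{proof}
We use induction on $|\Pp|$, the empty chain being trivial. Let $Q$ be the
largest member of $\Pp$, $L$ its Levi factor, and $H'=\pi^{-1}(Q)$. Choose a
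cocharacter $\gamma$ of $T$ which is zero on the simple roots of $L$ and
negative on the other simple roots. The expressions
\[
u_t=\gamma(t)u\gamma(t)^{-1}\quad(u\in U_Q^-),\qquad
x^t=\gamma(t)^{-1}x\gamma(t)\quad(x\in Q)
\]
extend to morphisms on $\Aa^1\times U_Q^-$ and $\Aa^1\times Q$. Here
$u_0=e$, and $x^0$ is the projection of $x$ to $L$. The curve
$M(t)=\gamma(t)^{-1}M$ in the Grassmannian also extends to $t=0$. Put
$M'=M(0)$.

Let $Z$ be the closure in $\Aa^1\times U_Q^-\times H$ of the set
\[
\{(t,u,h)\mid t\ne0,\ u_t^{-1}\pi(h)\in Q\}
\simeq\kk^\times\times\pi^{-1}(U_Q^-Q).
\]
As $U_Q^-Q$ is open in $G$, the variety $Z$ has pure dimension $1+\dim H$.
Its fiber $Z_0$ over $t=0$ satisfies
\[
\{e\}\times H'\subseteq Z_0\subseteq U_Q^-\times H'
\]
and has pure dimension $\dim H$ by Krull's theorem.

The element $x=u_t^{-1}\pi(h)$ lies in $Q$ at every point of $Z$. For
$t\ne0$ we have $ux^t=\gamma(t)^{-1}\pi(h)\gamma(t)$, so the operator
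$ux^t\otimes h$ fixes $M(t)$ pointwise. This is a closed condition, hence it
holds on all of $Z$. In particular,
\begin{equation}\label{fixes}
u\,\pi(h)^0\otimes h\ \text{ fixes $M'$ pointwise for all }(u,h)\in Z_0.
\end{equation}
The fiber of $Z_0\to H'$ over $e$ is nonempty, so its dimension is at least
$\dim H-\dim H'$. Taking $h=e$ in \eqref{fixes}, we get
\begin{equation}\label{top}
\dim\Fix_{U_Q^-}(M')\ge\dim H-\dim H'=\dim\pi(H)Q/Q.
\end{equation}
Taking $u=e$ instead, we see that $M'$ satisfies the hypothesis of the lemma
for the homomorphism $H'\to L$, $h\mapsto\pi(h)^0$.

Apply the induction hypothesis to this homomorphism and to the chain
$\{P\cap L\mid P\in\Pp,\ P\ne Q\}$. Note that $Q$ acts on
$Q/P=L/(P\cap L)$ through $L$. We obtain
$M_0\in\overline{TM'}\subseteq\overline{TM}$ with
\[
\dim\Fix_{U_P^-\cap L}(M_0)\ge\dim\pi(H')P/P,\qquad\forall P\in\Pp.
\]
Inequality \eqref{top} persists for $M_0$ by semicontinuity, because $T$
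normalizes $U_Q^-$. It remains to add the two inequalities, using
$U_P^-=U_Q^-\rtimes(U_P^-\cap L)$ and
$\dim\pi(H)P/P=\dim\pi(H)Q/Q+\dim\pi(H')P/P$.
\end{proof}

\begin{lemma}\label{normal}
Let $H\subseteq G$, and let $\Pp$ be a chain of parabolic subgroups. There
exists $N\in\Nn$ such that
\begin{enumerate}
\item[(a)] $d_P(N)\le c_P(G/H)$ for all $P\in\Pp$;
\item[(b)] $\dim(V\otimes E)^H\le\dim V^N\cdot\dim E$ for all
finite-dimensional $G$-modules $V$ and $H$-modules $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
After conjugating $H$ by a general element, $HP/P$ has codimension
$c_P(G/H)$ in $G/P$ for every $P$. Let $N_1,\dots,N_s$ be the members of
$\Nn$ satisfying (a); $U^-$ is among them. Suppose that each $N_i$ violates
(b) for some pair $V_i,E_i$. Put
\[
V=\bigoplus V_i,\qquad E=\bigoplus E_i,\qquad
M=\bigoplus(V_i\otimes E_i)^H\subseteq V\otimes E.
\]
The closure $\overline{GM}$ lies in a product of Grassmannians: each of its
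points is $M'=\bigoplus M_i'$, where $M_i'\subseteq V_i\otimes E_i$ and
$\dim M_i'=\dim(V_i\otimes E_i)^H$. The conditions
\[
\dim\Fix_{U_P^-}(M')\ge\dim U_P^--c_P(G/H),\qquad P\in\Pp,
\]
define a closed subset of $\overline{GM}$. It is nonempty by
Lemma~\ref{limit}, and it is $B^-$-stable since $B^-$ normalizes each
$U_P^-$. By Borel's theorem it contains a $B^-$-fixed point $M'$.

The identity component of $\Fix_{U^-}(M')$ is then normal in $B^-$ and
satisfies (a), so it equals some $N_i$. But now
$M_i'\subseteq V_i^{N_i}\otimes E_i$, contrary to the choice of $V_i,E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
A group $N\in\Nn_c$ acts freely on the open cell $U^-B/B$, so $c(G/N)=c$.

Given $H$, Lemma~\ref{normal} with $\Pp=\{B\}$, together with
\eqref{recip}, provides $N\in\Nn$ of codimension at most $c$ which satisfies
the required inequality. If its codimension is less than $c$, omit from $N$
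a root subgroup $U_{-\alpha}$ with $\alpha$ of least height. By Chevalley's
commutator formula, the remaining root subgroups make up a member of $\Nn$.
Shrinking $N$ can only enlarge $R_\lambda^N$, so we may repeat this until
the codimension is $c$. The last assertion follows, since $H=N$ and the
trivial bundle take part in the maximum on the left.
\end{proof}

\section{Upper bound for multiplicities}\label{estimate}

To prove Theorem~\ref{bound}, it now suffices to treat the groups
$N\in\Nn$. We use the following theorem of Okounkov, in the form given in
\cite[Prop.~2.1]{LM}. Let $\Gamma\subseteq\NN^n\times\NN$ be a semigroup
with slices $\Gamma_k\subseteq\NN^n$. Assume that $\Gamma_0=\{0\}$, that
$\Gamma$ generates the group $\ZZ^{n+1}$, and that the closed convex hull
$\Delta$ of $\bigcup_{k>0}\Gamma_k/k$ is bounded. Then
$|\Gamma_k|/k^n\to\vol\Delta>0$.

\begin{lemma}\label{volume}
For $N\in\Nn$ and $\lambda\in\X_+$, put $d_j=d_{P_j(\lambda)}(N)$. Then
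\[
\dim R_\lambda^N\le\prod_{j=1}^{\|\lambda\|}\Bigl(1+\frac1j\Bigr)^{d_j}.
\]
\end{lemma}
\begin{proof}
We may assume that the characteristic is $p>0$. Indeed, in characteristic~0
the roots $\alpha$ with $U_{-\alpha}\subseteq N$ form an upper set in the
root poset. They therefore define a member of $\Nn$ in every characteristic,
with the same numbers $d_j$. The space $R_\lambda^N$ is the common kernel of
the divided powers of the corresponding root vectors. These operators are
defined over $\ZZ$, so reduction modulo $p$ does not decrease its dimension.

\emph{Step 1.} Let $n$ be the codimension of $N$ in $U^-$, and
$A=\kk[U^-/N]$. For $\nu\in\X_+$, restriction to $U^-$ is injective and
$U^-$-equivariant on $R_\nu$. It identifies $R_\nu^N$ with
$A_\nu=A\cap R_\nu|_{U^-}$. This space depends only on the numbers
$\nu_\alpha$. We have $1\in A_\nu$ and
$A_\nu A_{\nu'}\subseteq A_{\nu+\nu'}$. If $\nu$ is regular, then the
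section $1$ of $\Ll_\nu$ vanishes exactly outside the open cell, so
$A=\bigcup_kA_{k\nu}$.

Let $P$ be a parabolic subgroup with Levi factor $L$, and $d=d_P(N)$. The
decomposition $U^-=U_P^-(U^-\cap L)$ gives $A=A^L\otimes A^P$, where
\[
A^L=\kk[(U^-\cap L)/(N\cap L)],\qquad A^P=\kk[U_P^-/(N\cap U_P^-)].
\]
These are polynomial rings in $n-d$ and $d$ variables, namely the
coordinates on the root subgroups outside $N$. Define $A_\nu^L\subseteq A^L$
in the same way as $A_\nu$, with $(L,N\cap L)$ in place of $(G,N)$. We claim
that
\begin{equation}\label{sandwich}
A_\nu^L\subseteq A_\nu\subseteq A_\nu^L\otimes A^P.
\end{equation}
For the second inclusion, let $f\in R_\nu^N$ and $u\in U_P^-$. The function
$l\mapsto f(ul)$ on $L$ is a section of $\Ll_\nu$ over $L/(B\cap L)$, and its
restriction to $U^-\cap L$ is invariant under $N\cap L$. For the first
inclusion, let $g\in A_\nu^L$. Since $L/(B\cap L)=P/B$ is a Schubert variety,
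$g$ extends to some $f\in R_\nu$ \cite[II.14.15]{Ja}. Take $\gamma$ as in the
proof of Lemma~\ref{limit}, with $Q=P$. The functions
$z\mapsto f(\gamma(t)z\gamma(t)^{-1})$ lie in $R_\nu|_{U^-}$, and their limit
as $t\to0$ is $g\otimes1$. This proves \eqref{sandwich}.

\emph{Step 2.} Write the exponent of a monomial in $A$ as
$(x,y)\in\NN^{n-d}\times\NN^d$, and order the exponents lexicographically, so
that $x$ is compared first. For regular $\nu\in\X_+$, let $\Gamma_k(\nu)$ be
the set of leading exponents of nonzero elements of $A_{k\nu}$. It has
$\dim A_{k\nu}$ elements, and these sets form a graded semigroup. For large
$k$ the space $A_{k\nu}$ contains $1$ and all the variables, so the semigroup
generates $\ZZ^{n+1}$. The $T$-weights of the variables are roots of one
sign, and the weights of $R_{k\nu}$ are $O(k)$, so the elements of
$\Gamma_k(\nu)$ are $O(k)$. Hence Okounkov's theorem applies. Denoting the
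convex body by $\Delta(\nu)$, we get
\[
v(\nu):=\lim_{k\to\infty}\frac{\dim A_{k\nu}}{k^n}=\vol\Delta(\nu)>0.
\]
The body $\Delta(\nu)$ depends on $P$, but $v(\nu)$ does not.

By Lemma~\ref{Steinberg}, for $q=p^r$ we have
\[
\dim A_{(q-1)\rho}\cdot\dim A_\lambda\le\dim A_{(q-1)\rho+q\lambda}
\le\dim A_{q(\lambda+\rho)}.
\]
Dividing by $q^n$ and letting $r\to\infty$, we obtain
\begin{equation}\label{Weyl}
\dim R_\lambda^N\le\frac{v(\lambda+\rho)}{v(\rho)}.
\end{equation}

\emph{Step 3.} Put
$\nu_j=\sum_\alpha(1+\min(j,\lambda_\alpha))\,\omega_\alpha$. Then
$\nu_0=\rho$ and $v(\nu_{\|\lambda\|})=v(\lambda+\rho)$. By \eqref{Weyl}, it
is enough to show that
\begin{equation}\label{step}
v(\nu_j)\le(1+1/j)^{d_j}\,v(\nu_{j-1}),\qquad j\ge1.
\end{equation}
Use the above construction with $P=P_j$, and set
\[
\mu=\sum_{\lambda_\alpha<j}(1+\lambda_\alpha)\omega_\alpha,\qquad
\omega=\sum_{\lambda_\alpha\ge j}\omega_\alpha.
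\]
Then $\nu_j=\mu+(j+1)\omega$ and $\nu_{j-1}=\mu+j\omega$. Since $\omega$ is a
character of $L$, we have $A^L_{k\nu_j}=A^L_{k\mu}$.

Let $f\in A_{k\nu_j}$ have leading exponent $(x,y)$, and let $g\in A^L$ be
the coefficient in $f$ of the monomial of $A^P$ with exponent $y$. The
leading exponent of $g$ is $(x,0)$. The two inclusions in \eqref{sandwich}
give $g\in A^L_{k\mu}\subseteq A_{k\mu}$. As
$j\nu_j+\mu=(j+1)\nu_{j-1}$, it follows that
\[
f^jg\in A_{k(j+1)\nu_{j-1}},
\]
and this element has leading exponent $((j+1)x,jy)$. Therefore the linear map
$(x,y)\mapsto(x,\frac j{j+1}y)$ sends $\Delta(\nu_j)$ into
$\Delta(\nu_{j-1})$. Its determinant is $(1+1/j)^{-d_j}$, which proves
\eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Apply Lemma~\ref{normal} to the chain $\{P_j(\lambda)\}$. It provides
$N\in\Nn$ with $d_j\le c_j$ for all $j$ and
$\dim(R_\lambda\otimes E)^H\le\dim E\cdot\dim R_\lambda^N$. Now \eqref{fine}
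follows from \eqref{recip} and Lemma~\ref{volume}. It implies \eqref{main},
because $\prod_{j=1}^m(1+1/j)=1+m$.
\end{proof}

\begin{example}\label{Levi}
Let $H=U_P^-$, and let $L$ be the Levi factor of $P$. Then $c=c(G/H)$ is the
number of positive roots of $L$. By \eqref{sandwich}, which holds in any
characteristic, $R_\lambda^H\simeq H^0(P/B,\Ll_\lambda)$. Weyl's dimension
formula for $L$ gives
\[
\mult_{m\rho}\kk[G/H]=(1+m)^c,\qquad\forall m\ge0.
\]
Thus \eqref{main} is an equality for $\lambda=m\rho$ and trivial bundles of
any rank. Every value of $c$ occurs for suitable $G$ and $P$.
\end{example}

\begin{example}
Let $G=\SL_3$, $H=T$, and $\lambda=a\omega_1+b\omega_2$. The torus has open
orbits on $\PP^2$ and on its dual, so $c_j=1$ for $j\le\min(a,b)$ and $c_j=0$
otherwise. The product in \eqref{fine} is $1+\min(a,b)$, which is exactly the
largest weight multiplicity of $V(\lambda)$.
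\end{example}

\begin{remark}\label{lower}
For every $H$ there is a constant $C$ with the following property. Given
$\lambda\in\X_+$, there exist a $G$-line bundle $\Ll$ and $\mu\in\X_+$ such
that $\mu_\alpha\le C\lambda_\alpha$ for all $\alpha\in\Pi$ and
\[
\mult_\mu H^0(G/H,\Ll)\ge\prod_j(1+1/j)^{c_j}.
\]
To see this, we adapt the proof of the lower bound in \cite{Tim}. By
Rosenlicht's theorem, the nested fields $\kk(G/P_j)^H$ have transcendence
degrees $c_j$. For $i\le c_1$ put $n_i=\max\{j\mid c_j\ge i\}$, and choose
algebraically independent $\phi_i\in\kk(G/P_{n_i})^H$. The divisors of zeros
and poles of $\phi_i$ are $H$-stable. Hence $\phi_i=f_i/g_i$, where
$f_i,g_i\in R_{\mu_i}$ are $H$-eigenvectors of the same weight and $\mu_i$ is
a character of $P_{n_i}$. The products $\prod_if_i^{k_i}g_i^{n_i-k_i}$ with
$0\le k_i\le n_i$ are linearly independent and lie in one $H$-eigenspace of
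$R_\mu$, where $\mu=\sum n_i\mu_i$. Their number is
$\prod_i(1+n_i)=\prod_j(1+1/j)^{c_j}$. Finally, $(\mu_i)_\alpha\ne0$ implies
$n_i\le\lambda_\alpha$, and the $\mu_i$ can be taken from a finite set
independent of $\lambda$, since there are finitely many chains of parabolic
subgroups.
\end{remark}

\section{Case of the special linear group}\label{typeA}

From now on $\kk$ has characteristic~0. In this section $G=\SL_n$, the group
$B$ is upper triangular, and $\lambda=\sum\lambda_k\omega_k$. Positive roots
are identified with pairs $(i,j)$, $1\le i<j\le n$. The members of $\Nn_c$
correspond to the sets $J$ of $c$ pairs such that
\[
(i,j)\in J,\quad i\le i'<j'\le j\quad\Longrightarrow\quad(i',j')\in J.
\]
The group $N_J$ consists of the lower unitriangular matrices $(x_{ji})$ with
$x_{ji}=0$ for all $(i,j)\in J$.

A \emph{Dyck path} from $k$ to $l\ge k$ is a sequence of positive roots which
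starts at $(k,k+1)$, ends at $(l,l+1)$, and increases one of the two indices
by 1 at each step. Let $S(\lambda)$ be the set of arrays $s=(s_{ij})_{i<j}$
of nonnegative integers whose sum along every Dyck path from $k$ to $l$ is at
most $\lambda_k+\dots+\lambda_l$, for all $k\le l$. Feigin, Fourier and
Littelmann \cite[Thm.~B and \S3]{FFL} proved two facts. First, the vectors
$\prod e_{ji}^{s_{ij}}\cdot v_\lambda$, $s\in S(\lambda)$, form a basis of
$V(\lambda)$; here the $e_{ji}$ are matrix units, taken in any fixed order.
Second, each $s\in S(\lambda)$ is a sum in which $\lambda_k$ terms are taken
from $S(\omega_k)$ for each $k$.

\begin{theorem}\label{SLn}
The multiplicity of $\lambda$ in $\kk[\SL_n/N_J]$ is the number of arrays
$s\in S(\lambda)$ supported on $J$.
\end{theorem}
\begin{proof}
Let $\mathfrak n$ be the Lie algebra of $N_J$. Then $R_\lambda^{N_J}$ is dual
to $V(\lambda)/\mathfrak nV(\lambda)$. The subspace $\mathfrak nV(\lambda)$
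is $U^-$-stable, so it contains every basis vector for which $s$ is not
supported on $J$. This gives the upper bound.

An element $s\in S(\omega_k)$ is the characteristic function of a possibly
empty set of pairs $(i_a,j_a)$ with
\[
i_1<\dots<i_r\le k<j_r<\dots<j_1.
\]
Let $D_s\in R_{\omega_k}$ be the minor with columns $1,\dots,k$ whose set of
rows is obtained from $\{1,\dots,k\}$ by replacing each $i_a$ with $j_a$.
Adding the $i$-th row to the $j$-th one, $i<j$, can change $D_s$ only if $j$
is among its rows and $i$ is not. This forces $r>0$ and $i_1\le i<j\le j_1$.
Hence $D_s$ is $N_J$-invariant if $s$ is supported on $J$.

Give the coordinate $x_{ji}$ on $U^-$ the weight $1-\varepsilon(j-i)^2$, with
$\varepsilon>0$ small. The part of least degree in $D_s|_{U^-}$ is
$\pm\det(x_{j_ai_b})$. By the rearrangement inequality, the unique monomial
of least weight in $D_s|_{U^-}$ is therefore $x^s=\prod_ax_{j_ai_a}$. If
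$s\in S(\lambda)$ is supported on $J$, then so are its summands in the sets
$S(\omega_k)$. The product of the corresponding minors lies in
$R_\lambda^{N_J}$, and $x^s$ is its unique monomial of least weight. For
distinct $s$ these products are linearly independent.
\end{proof}

Together with Theorem~\ref{extremal}, this computes the largest multiplicity
for $\SL_n$ at every complexity and every weight. The algebras
$\kk[\SL_n/N_J]$ are known to be finitely generated, see \cite{Be}. For the
derived group $N=(U^-,U^-)$ and arbitrary $G$, the algebra $\kk[G/N]$ was
studied by Panyushev \cite{Pa}.

\begin{example}
For $G=\SL_4$ and $c=5$ there is a single $J$, consisting of all pairs but
$(1,4)$. Put $x=\lambda_1-s_{12}$, $y=\lambda_2-s_{23}$,
$z=\lambda_3-s_{34}$. Given these, there are
$(x+y+1)(y+z+1)-\binom{y+1}2$ choices for $(s_{13},s_{24})$. Summing over
$x,y,z$ and writing $n_k=\lambda_k+1$, we find that the largest multiplicity
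for line bundles at complexity 5 is
\[
\tfrac1{12}\,n_1n_2n_3\,(3n_1n_2+3n_1n_3+3n_2n_3+2n_2^2+1).
\]
For $\lambda=m\rho$ this is asymptotic to $\frac{11}{12}(1+m)^5$. So for a
fixed group, Theorem~\ref{extremal} can be strictly stronger than
Theorem~\ref{bound} even along the ray of $\rho$.
\end{example}

\section{Sharpness of the Demazure bound}\label{question}

For $w\in W$ let $S_w=\overline{BwB}/B$, and let
$V_w(\lambda)\subseteq V(\lambda)$ be the Demazure module, generated over $B$
by $wv_\lambda$. The restriction map $R_\lambda\to H^0(S_w,\Ll_\lambda)$ is
surjective, and its target is dual to $V_w(\lambda)$.

For a character $\chi$ of $H$ put
$M_{\lambda,\chi}=(R_\lambda\otimes\kk_\chi)^H\subseteq R_\lambda$. By
\eqref{recip}, the dimensions of these spaces are the multiplicities for line
bundles on $G/H$. Let $\Sigma$ be the semigroup of pairs $(\lambda,\chi)$
with $M_{\lambda,\chi}\ne0$. Call $w$ \emph{admissible} for $H$ if it has
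length $c(G/H)$ and, after conjugating $H$, the set $HS_w$ is dense in $G/B$.
These are the elements used in \cite[Lemmas~1 and~2]{Tim}. For such $w$,
restriction to $S_w$ is injective on $M_{\lambda,\chi}$, so
\begin{equation}\label{Demazure}
\dim M_{\lambda,\chi}\le\dim V_w(\lambda).
\end{equation}

Timashev asked whether, for a given $w$, there is a subgroup $H$ making
\eqref{Demazure} an equality at sufficiently general pairs in $\Sigma$. A
very weak notion of generality suffices for the answer. We call
$(\lambda,\chi)\in\Sigma$ \emph{general} if $\lambda_\alpha=0$ only for those
$\alpha\in\Pi$ for which $\mu_\alpha=0$ at all $(\mu,\tau)\in\Sigma$. Every
pair of $\Sigma$ in the relative interior of the cone spanned by $\Sigma$ is
general.

\begin{theorem}\label{answer}
For $w\in W$, the following are equivalent:
\begin{enumerate}
\item[(a)] $w$ is admissible for some $H$ such that \eqref{Demazure} is an
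equality for all $(\lambda,\chi)\in\Sigma$;
\item[(b)] $w$ is admissible for some $H$ such that \eqref{Demazure} is an
equality for at least one general $(\lambda,\chi)\in\Sigma$;
\item[(c)] $w$ is the longest element of the subgroup $W_I$ generated by the
reflections in some set $I\subseteq\Pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (c) we have $S_w=P/B$ for a parabolic $P$, and $H=U_P^-$ satisfies (a),
as observed in \cite[Example~2]{Tim}. Clearly (a) implies (b).

Assume (b), with $HS_w$ dense. Then $M=M_{\lambda,\chi}$ restricts
isomorphically onto $H^0(S_w,\Ll_\lambda)$. Let $I$ be the set of simple
roots whose reflections occur in a reduced word for $w$. For $\alpha\in I$
let $Q_\alpha$ be the corresponding minimal parabolic subgroup. The line
$C_\alpha=Q_\alpha/B$ lies in $S_w$.

We claim that $\lambda_\alpha>0$ for all $\alpha\in I$. Take first any
$\alpha\in I$ with $\lambda_\alpha>0$. Since $M$ maps onto
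$H^0(C_\alpha,\Ll_\lambda)$, there are $f_0,f_1\in M$ which are linearly
independent on $C_\alpha$. With $e_{-\alpha}$ a root vector,
\[
\xi=v_\lambda\otimes e_{-\alpha}v_\lambda-e_{-\alpha}v_\lambda\otimes v_\lambda
\]
is a highest vector of weight $2\lambda-\alpha$. Hence the function
$F(g)=\langle f_0\otimes f_1,g\xi\rangle$ lies in
$M_{2\lambda-\alpha,2\chi}$. On $U_{-\alpha}$ it is the Wronskian of $f_0$
and $f_1$, so $F\ne0$ and $(2\lambda-\alpha,2\chi)\in\Sigma$. For a neighbour
$\beta$ of $\alpha$ in the Dynkin diagram we have
$(2\lambda-\alpha)_\beta>0$. Generality now gives $\lambda_\beta>0$.

So if the claim fails, then $\lambda$ vanishes on the coroots of a whole
connected component $I'$ of $I$, and by generality so does $\mu$ for every
$(\mu,\tau)\in\Sigma$. Write $w=w''w'$ with $w''\in W_{I\setminus I'}$ and
$e\ne w'\in W_{I'}$. For all such $\mu$ we have $V_w(\mu)=V_{w''}(\mu)$, and
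this module has dimension $O(|\mu|^{\ell(w'')})$ by \cite[\S2]{Tim}. In view
of \eqref{Demazure} and $\ell(w'')<c(G/H)$, this contradicts
\cite[Thm.~1]{Tim}. The claim follows.

Let $X\subseteq G/B$ be the complement of the base locus of $M$, and
$\phi:X\to\PP(M^*)$ the associated morphism. The set $X$ is $H$-stable and
contains $S_w$. The variety $S_w$ lies in the flag variety of the Levi
subgroup with simple roots $I$, where $\Ll_\lambda$ is very ample by the
claim. Thus $\phi|_{S_w}$ is a closed embedding. Since $\phi$ is constant on
$H$-orbits and $HS_w$ is dense, $\phi(X)=\phi(S_w)$. We obtain a retraction
\[
\theta=(\phi|_{S_w})^{-1}\circ\phi:X\to S_w.
\]

Fix $\alpha\in I$, and let $\psi:G/B\to G/Q_\alpha$ be the projection. The
fibers of $\psi$ contained in $X$ form a flat family over an open subset of
$G/Q_\alpha$, and $C_\alpha$ is one of them. Any line bundle on $X$ has the
same degree on all these fibers. Now $\psi\theta$ contracts $C_\alpha$, while
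$\theta$ does not. Pulling back ample bundles, we see that the same holds for
every fiber in the family. So $\theta$ maps each of them onto a fiber of
$\psi$. Their images fill a dense subset of $S_w$. It follows that
$S_w=\psi^{-1}\psi(S_w)$, that is, $\ell(ws_\alpha)<\ell(w)$. This holds for
all $\alpha\in I$, so $w$ is the longest element of $W_I$.
\end{proof}

\begin{example}
The answer can be negative even if $w$ is not required to be admissible. Let
$G=\SL_3$ and $w=s_1s_2$. By Theorems~\ref{extremal} and~\ref{SLn}, every $H$
of complexity 2 satisfies
$\dim M_{\lambda,\chi}\le(\lambda_1+1)(\lambda_2+1)$, whereas
\[
\dim V_w(\lambda)=\sum_{k=0}^{\lambda_2}(\lambda_1+k+1)
=(\lambda_1+1)(\lambda_2+1)+\binom{\lambda_2+1}2 .
\]
Equality at a general pair would force $\mu_2=0$ throughout $\Sigma$. The
multiplicities would then grow at most linearly, which is impossible in
complexity~2.
\end{example}

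\begin{thebibliography}{FFL}

\bibitem[AP]{AP} D.~N.~Akhiezer, D.~I.~Panyushev, \emph{Multiplicities in
the branching rules and the complexity of homogeneous spaces}, Moscow
Math.~J. \textbf{2} (2002), 17--33.

\bibitem[An]{An} H.~H.~Andersen, \emph{The Frobenius morphism on the
cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math.
\textbf{112} (1980), 113--121.

\bibitem[Be]{Be} G.~B\'erczi, \emph{On the Popov--Pommerening conjecture for
linear algebraic groups}, arXiv:1304.7719.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed.,
Springer, 1991.

\bibitem[FFL]{FFL} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW
filtration and bases for irreducible modules in type $A_n$}, Transform.
Groups \textbf{16} (2011), 71--89.

\bibitem[Ga]{Ga} A.~Galligo, \emph{\`A propos du th\'eor\`eme de
pr\'eparation de Weierstrass}, Lecture Notes in Math. \textbf{409},
Springer, 1974, 543--579.

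\bibitem[Ha]{Ha} W.~J.~Haboush, \emph{A short proof of the Kempf vanishing
theorem}, Invent. Math. \textbf{56} (1980), 109--112.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[KK]{KK} K.~Kaveh, A.~G.~Khovanskii, \emph{Convex bodies associated
to actions of reductive groups}, Moscow Math.~J. \textbf{12} (2012),
369--396.

\bibitem[KO]{KO} T.~Kobayashi, T.~Oshima, \emph{Finite multiplicity theorems
for induction and restriction}, Adv. Math. \textbf{248} (2013), 921--944.

\bibitem[LM]{LM} R.~Lazarsfeld, M.~Musta\c t\u a, \emph{Convex bodies
associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}
(2009), 783--835.

\bibitem[Ok]{Ok} A.~Okounkov, \emph{Brunn--Minkowski inequality for
multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

\bibitem[Pa]{Pa} D.~I.~Panyushev, \emph{Actions of the derived group of a
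maximal unipotent subgroup on $G$-varieties}, arXiv:0812.1343.

\bibitem[Po]{Po} V.~L.~Popov, \emph{Contraction of the actions of reductive
algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem[Ti]{Tim} D.~A.~Timashev, \emph{Complexity of homogeneous spaces and
growth of multiplicities}, Transform. Groups \textbf{9} (2004), 65--72;
arXiv:math/0305416.

\bibitem[VK]{VK} E.~B.~Vinberg, B.~N.~Kimelfeld, \emph{Homogeneous domains
on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct.
Anal. Appl. \textbf{12} (1978), 168--174.

\end{thebibliography}

\end{document}
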